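\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator\SO{SO}
\let\leq\leqslant
\let\geq\geqslant
\title{\textbf{Combinatorics of polyhedra\\ with given edge lengths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a triangulation of the sphere with $n$ vertices. Consider its
realizations in $\C^3$ with prescribed edge lengths, up to
orientation-preserving motions. Bartzos, Emiris and Schicho bounded their
number by $2^{n-3}s(T)$, where $s(T)$ is the number of Schnyder woods of $T$,
and found by computation that the bound appears to be exact. We prove that it
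is exact for every $T$. With multiplicities, it is attained whenever no cycle
has a vanishing signed sum of lengths. For almost all lengths the realizations
have pairwise distinct volumes, so the same number is the degree of the minimal
Sabitov polynomial of $T$. We also obtain triangulations with at least
$5.05^n$ realizations.
\end{abstract}

\section{Introduction}

Let $T$ be a simplicial triangulation of the oriented two-dimensional sphere,
with vertex set $X$ and edge set $E$, where $|X|=n\geq 4$ and $|E|=3n-6$.
For $p,q\in\C^3$ we write $\langle p,q\rangle=p_1q_1+p_2q_2+p_3q_3$ and
$p^2=\langle p,p\rangle$. Given \emph{lengths} $\rho\colon E\to\C$, consider
the maps $p\colon X\to\C^3$ such that
\begin{equation}\label{lengths}
(p_x-p_y)^2=\rho(x,y)^2\quad\text{for all } xy\in E.
\end{equation}
A \emph{motion} is a composition of an element of $\SO(3,\C)$ and a
translation. A solution of \eqref{lengths}, considered up to motions, is called
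a \emph{realization}. Thus mirror images are counted separately. For almost all
$\rho$, that is, outside a proper algebraic subset of $\C^E$, the number of
realizations is finite and does not depend on $\rho$. We denote it by $N(T)$.
For such lengths it bounds the number of real polyhedra of type $T$, with
self-intersections allowed.

The problem of estimating $N(T)$ was studied by Borcea and Streinu \cite{BS}.
The best general bounds for an individual $T$ that we know are
\begin{equation}\label{known}
2^{n-3}\leq N(T)\leq 2^{n-3}s(T),
\end{equation}
where $s(T)$ is defined below. The lower bound is due to Dewar, Nixon and Smith
\cite{DNS}. The upper bound is the multihomogeneous B\'ezout bound of Bartzos,
Emiris and Schicho \cite{BES}. Their computations indicated that it is exact
for triangulations of the sphere, and they left this open.

\begin{defn}
Choose a face $v_1v_2v_3$ of $T$. Call this face and its vertices and edges
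\emph{outer}, and all other vertices and edges \emph{inner}. A
\emph{$3$-orientation} is an orientation of the inner edges in which inner
vertices have outdegree $3$ and outer vertices have outdegree $0$. The number
of $3$-orientations is denoted by $s(T)$.
\end{defn}

The $3$-orientations are in bijection with Schnyder woods \cite{FO}, and
$s(T)\geq 1$ by Schnyder's theorem \cite{Sch}. It will turn out that $s(T)$
does not depend on the outer face.

\begin{defn}
An \emph{exceptional plane} is a hyperplane in $\C^E$ of the form
$$
\pm\rho(e_1)\pm\rho(e_2)\pm\dots\pm\rho(e_k)=0,
$$
where $e_1,\dots,e_k$ are the edges of a simple cycle of $T$. The lengths $\rho$
are called \emph{generic} if they lie on no exceptional plane.
\end{defn}

Our first result shows that the upper bound in \eqref{known} is always attained.

\begin{thm}\label{count}
Let $\rho$ be generic, and fix the positions of the outer vertices in accordance
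with \eqref{lengths}. Then the system \eqref{lengths} has exactly $2^{n-3}s(T)$
solutions, counted with multiplicities. For almost all $\rho$ all of them are
simple, and
$$
N(T)=2^{n-3}s(T).
$$
\end{thm}

The \emph{volume} of a map $p\colon X\to\C^3$ is
$$
V(p)=\frac16\sum_{xyz}\det(p_x,p_y,p_z),
$$
where the sum runs over the positively oriented faces. It is invariant under
motions. Let $\lambda(p)\in\C^E$ be the vector of squared edge lengths of $p$.
Sabitov \cite{Sab} proved that there is a polynomial $P(t,\lambda)$, monic in
$t$, such that $P(V(p),\lambda(p))=0$ for all $p$. A nonzero polynomial of least
degree in $t$ with this vanishing property will be called a \emph{minimal Sabitov
polynomial}. Its degree is known in special cases (it is $16$ for the
octahedron, see the survey \cite{Sab2}), and Fedorchuk and Pak \cite{FP} bounded
it by $2^{|E|}$. We find it for every $T$.

\begin{thm}\label{volume}
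For almost all $\rho$ the realizations have pairwise distinct volumes. The degree
in $t$ of a minimal Sabitov polynomial of $T$ equals $2^{n-3}s(T)$.
\end{thm}

Recall that $T$ is \emph{stacked} if it is obtained from the tetrahedron by
repeatedly inserting a vertex of degree $3$ into a face.

\begin{thm}\label{estimates}
The equality $N(T)=2^{n-3}$ holds if and only if $T$ is stacked. For every
sufficiently large $n$ there is a triangulation $T$ with $n$ vertices and
$N(T)\geq 5.05^n$.
\end{thm}

The earlier constructions of minimally rigid graphs with many realizations in
$\C^3$ glue together copies of a small graph; this gives about $3.068^n$ in
\cite{GKT}, with later improvements in \cite{BES,Gr}. From the other side, the
bound $O(6.33^n)$ holds for all minimally rigid graphs \cite{BET}. We do not
determine the exact base of the exponent, or how many realizations can be real.

The plan of the proof of Theorem \ref{count} resembles that in the work of Gordon
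and Petrov on Lipschitz polytopes \cite{GP}. They attach an exceptional plane to
each alternating sum of distances along a cycle and show that the number of faces
is the same for all metrics away from these planes. Then they evaluate it in one
convenient case, by counting directed graphs with prescribed outdegrees. We
show that a polyhedron can escape to infinity only over an exceptional plane,
and then evaluate the number of solutions on a system whose solutions are
labelled by orientations. No result of \cite{GP} is used.

\section{Description of solutions at infinity}

Cycles with a vanishing signed sum of lengths have appeared in this subject
before. Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS} proved that every
flexible triangulated polyhedron has one, by passing to a limit point of the
motion on a projective quadric. The compactification below and the reduction
to a one-dimensional problem come from their paper. We need a statement about
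all solutions of the compactified system, so we give a complete proof.

\begin{lemma}\label{pin}
Let $\rho$ be generic. There exist points $p_{v_1},p_{v_2},p_{v_3}$ which satisfy
\eqref{lengths} for the outer edges. Every realization has exactly one
representative with these positions of the outer vertices.
\end{lemma}

\begin{proof}
Let $a,b,c$ be the lengths of the outer edges. They prescribe the Gram matrix of
the vectors $d=p_{v_2}-p_{v_1}$ and $e=p_{v_3}-p_{v_1}$. Its determinant is
$$
\tfrac14(a+b+c)(-a+b+c)(a-b+c)(a+b-c)\ne0.
$$
Every nondegenerate complex symmetric $2\times2$ matrix is a Gram matrix, so the
points exist. The same determinant equals $(d\times e)^2=\det(d,e,d\times e)$.
Hence $d,e,d\times e$ is a basis whose Gram matrix and determinant depend only
on $\rho$. Two such bases are related by a unique element of $\SO(3,\C)$, and
the elements of this group preserve the cross product.
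\end{proof}

From now on $\rho$ is generic and the outer vertices are fixed. Denote the set
of inner vertices by $Y$. The $3n-9$ inner edges give $3n-9$ equations in
$3|Y|=3n-9$ unknowns.

Consider the smooth quadric
$$
Q=\{(h:q:r)\in\mathbb{P}^4 \mid h,r\in\C,\ q\in\C^3,\ q^2=hr\}.
$$
The map $p\mapsto(1:p:p^2)$ identifies $\C^3$ with the part of $Q$ where $h\ne0$.
For an inner edge $xy$ put
\begin{equation}\label{hom}
F_{xy}=h_xr_y+r_xh_y-2\langle q_x,q_y\rangle-\rho(x,y)^2h_xh_y.
\end{equation}
For an outer vertex $x$ we substitute $(1,p_x,p_x^2)$ for $(h_x,q_x,r_x)$. If
$h_x=h_y=1$, then $F_{xy}=(p_x-p_y)^2-\rho(x,y)^2$. So the equations $F_{xy}=0$
extend our system to $Q^Y$.

Fix a solution of the extended system. Call a vertex $x$ \emph{infinite} if
$h_x=0$, and \emph{finite} otherwise. The outer vertices are finite. Call an edge
\emph{mixed} if exactly one of its ends is infinite.

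\begin{lemma}\label{planes}
Let $xy$ be a mixed edge with infinite end $x$.

1) The set $\Pi(xy)=\{p\in\C^3\mid 2\langle q_x,p\rangle=r_x\}$ is a plane which
contains $p_y$.

2) Two mixed edges of the same face have the same plane.

3) There is a function $f$ on $\Pi(xy)$ such that
$(p-p')^2=(f(p)-f(p'))^2$ for all $p,p'\in\Pi(xy)$.
\end{lemma}

\begin{proof}
1) The equation $F_{xy}=0$ reads $r_x=2\langle q_x,p_y\rangle$. If $q_x=0$, then
all coordinates of the point $(h_x:q_x:r_x)$ vanish, which is impossible.

2) If the edges share their infinite end, there is nothing to prove. Otherwise
they are $xy$ and $x'y$, where $x,x'$ are adjacent infinite vertices. The equation
of $Q$ gives $q_x^2=q_{x'}^2=0$, and $F_{xx'}=0$ gives
$\langle q_x,q_{x'}\rangle=0$. A totally isotropic subspace of $\C^3$ has
dimension at most $1$, so $q_x$ and $q_{x'}$ are proportional. The two planes are
therefore parallel, and both contain $p_y$.

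3) The space $q_x^\perp$ is two-dimensional and contains $q_x$. It is not totally
isotropic, so it has a basis $q_x,g$ with $g^2=1$. For $d=aq_x+bg$ we have
$d^2=b^2=\langle d,g\rangle^2$. Take $f(p)=\langle p,g\rangle$.
\end{proof}

\begin{thm}\label{finite}
If $\rho$ is generic, then no solution of the system $F_{xy}=0$ in $Q^Y$ has an
infinite vertex.
\end{thm}

\begin{proof}
Suppose that a solution has an infinite vertex. Consider the subgraph induced by
the finite vertices, and let $K$ be its connected component which contains the
outer vertices. The graph of $T$ is connected, so some mixed edge $e_0$ has its
finite end in $K$.

Let $\Sigma$ be the set of faces which can be reached from a face containing
$e_0$ by crossing only mixed edges. Every face of $\Sigma$ has exactly two mixed
edges. By Lemma \ref{planes}, all mixed edges of these faces have the same plane
$\Pi$, and all their finite vertices lie in $\Pi$.

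Call an edge a \emph{boundary edge} if exactly one of its two faces belongs to
$\Sigma$. Going around a vertex, we see that it is incident to an even number of
boundary edges. By the definition of $\Sigma$, no boundary edge is mixed.

We claim that some boundary edge has finite ends. Assume that there is no such
edge. If a finite vertex $y$ lies on a face of $\Sigma$, then all faces around $y$
belong to $\Sigma$, and so every neighbour of $y$ lies on a face of $\Sigma$ too.
Apply this along a path in $K$ from the finite end of $e_0$ to $v_1$. We get that
the outer face belongs to $\Sigma$. But this face has no mixed edges, a
contradiction.

Thus the boundary edges with finite ends form a nonempty graph in which all
degrees are even. It contains a simple cycle $y_1\dots y_ky_1$, and all points
$p_{y_i}$ lie in $\Pi$. By part 3) of Lemma \ref{planes},
$$
f(p_{y_{i+1}})-f(p_{y_i})=\pm\rho(y_i,y_{i+1}),\qquad i=1,\dots,k,
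$$
where $y_{k+1}=y_1$. The sum of these equalities is the equation of an exceptional
plane. This contradicts the genericity of $\rho$.
\end{proof}

\section{Orientations}\label{orient}

In this section we prove Theorem \ref{count}. We use B\'ezout's theorem in the
following form \cite{Fu}. Take $m$ line bundles on a smooth projective variety of
dimension $m$, and a section of each. If these sections have finitely many common
zeros, then their number, counted with multiplicities, depends only on the bundles.

\begin{proof}[Proof of Theorem \ref{count}]
The solutions of the system $F_{xy}=0$ form a closed subvariety of $Q^Y$. By
Theorem \ref{finite} it lies in the affine space $(\C^3)^Y$, so it is finite. Each
$F_{xy}$ is linear in the homogeneous coordinates of each inner end of $xy$. Hence
we may count the solutions of any other system with the same degrees and finitely
many solutions.

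We choose a system which splits. For each inner edge $e$ and each inner end $x$ of
$e$, take a general linear form $\mu_{e,x}$ in $h_x,q_x,r_x$. Then any three forms
attached to the same vertex cut $Q$ transversally in two points, and any four have
no common zero on $Q$. Replace the equation $F_e=0$ by
$$
\prod_{x\in e\cap Y}\mu_{e,x}=0.
$$
At a solution, at least one form vanishes for each of the $3|Y|$ inner edges, and
at most three forms vanish for each of the $|Y|$ inner vertices. So exactly one
vanishes for each edge, and exactly three for each vertex. Direct $e$ away from
the end $x$ for which $\mu_{e,x}=0$. We obtain a $3$-orientation.

Conversely, a $3$-orientation selects three forms at each inner vertex, and these
leave two positions for the vertex. So it corresponds to $2^{|Y|}$ solutions, and
all of them are simple. The total is $2^{n-3}s(T)$. This proves the first statement.

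Let $L\cong\C^{3n-6}$ be the space of all maps $p$ with
$$
p_{v_1}=0,\qquad p_{v_2}\in\C\times0\times0,\qquad p_{v_3}\in\C^2\times0.
$$
The critical values of the polynomial map $\lambda\colon L\to\C^E$ lie in a proper
algebraic subset. Call $\rho$, and also its vector of squares, \emph{good} if
$\rho$ is generic, $\rho(v_1,v_2)\ne0$, and the vector of squares is not a critical
value. Almost all $\rho$ are good. For good $\rho$ the outer vertices may be fixed
so that all solutions lie in $L$. The Jacobian matrix of $\lambda|_L$ is block
triangular, because the outer lengths depend only on the three free coordinates
of $p_{v_2},p_{v_3}$. The other diagonal block is the Jacobian matrix of our system.
So all solutions are simple, and by Lemma \ref{pin} they are in bijection with
the realizations.
\end{proof}

The definition of $N(T)$ does not mention the outer face, and we get

\begin{cor}\label{face}
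The number $s(T)$ is the same for all choices of the outer face.
\end{cor}

For example, the octahedron has two $3$-orientations and $16$ realizations. The
triangulation with four vertices of degree $4$ and four of degree $5$ has five
$3$-orientations and $160$ realizations.

\section{Flexes and volumes}

In this section we prove Theorem \ref{volume}. We use two classical facts of
rigidity theory: the half-difference of two isometric polyhedra is an
infinitesimal flex of their half-sum, and infinitesimal flexes are carried along
by projective transformations (see \cite{Iz}). The formulas we need are given
below.

\begin{defn}
Let $u,w\colon X\to\C^3$. We say that $w$ is a \emph{flex} of $u$ if
$\langle u_x-u_y,w_x-w_y\rangle=0$ for all $xy\in E$. A flex is \emph{trivial}
if $w_x=Au_x+\tau$ for a skew-symmetric matrix $A$ and a vector $\tau$.
\end{defn}

For all vertices $x,y$ we have
\begin{equation}\label{average}
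\bigl((u+w)_x-(u+w)_y\bigr)^2-\bigl((u-w)_x-(u-w)_y\bigr)^2
=4\langle u_x-u_y,w_x-w_y\rangle .
\end{equation}
So $\lambda(u+w)=\lambda(u-w)$ if and only if $w$ is a flex of $u$. Expanding the
determinants, we also get
\begin{equation}\label{difference}
V(u+w)-V(u-w)=2D(u,w)+2V(w),
\end{equation}
where
$$
D(u,w)=\frac16\sum_{xyz}\bigl(\det(w_x,u_y,u_z)+\det(u_x,w_y,u_z)
+\det(u_x,u_y,w_z)\bigr).
$$

For $\xi\in\C^3$ put
$$
\sigma_x=1+\langle\xi,u_x\rangle,\qquad m_x=\langle u_x,w_x\rangle,\qquad
u^\xi_x=\frac{u_x}{\sigma_x},\qquad w^\xi_x=\frac{w_x+m_x\xi}{\sigma_x}.
$$

\begin{claim}\label{projective}
If $w$ is a flex of $u$ and no $\sigma_x$ vanishes, then $w^\xi$ is a flex of
$u^\xi$.
\end{claim}

\begin{proof}
We have $\langle u_x^\xi,w_x^\xi\rangle=m_x/\sigma_x$ and
$$
\langle u_x^\xi,w_y^\xi\rangle
=\frac{\langle u_x,w_y\rangle+m_y(\sigma_x-1)}{\sigma_x\sigma_y}.
$$
Therefore
$\langle u^\xi_x-u^\xi_y,w^\xi_x-w^\xi_y\rangle
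=\langle u_x-u_y,w_x-w_y\rangle/(\sigma_x\sigma_y)$.
\end{proof}

We say that $u$ is in \emph{general position} if the vectors $u_x,u_y,u_z$ are
linearly independent for any three distinct vertices, and $(u_x\times u_y)^2\ne0$
for any two.

\begin{lemma}\label{position}
Let $p,p'\colon X\to\C^3$, and suppose that no three of the points $p_x$ are
collinear. Then one can apply motions to $p$ and to $p'$ so that $u=(p+p')/2$ is in
general position.
\end{lemma}

\begin{proof}
Take distinct vertices $x,y,z$. Put $d=p_y-p_x$, $e=p_z-p_x$, and define $d',e'$
similarly. For $R\in\SO(3,\C)$,
$$
(d+Rd')\times(e+Re')=d\times e+d\times Re'+Rd'\times e+R(d'\times e').
$$
The four diagonal matrices of $\SO(3,\C)$ sum to zero, so the average of this
expression over them is $d\times e\ne0$. The group is irreducible as a variety.
Hence we can rotate $p'$ so that no three of the points $u_x$ are collinear.

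Now translate $p$ and $p'$ by the same general vector. The origin then avoids all
planes through three of the points $u_x$. As the translation varies, the vector
$u_x\times u_y=u_x\times(u_y-u_x)$ runs over a two-dimensional subspace. This
subspace is not totally isotropic, so the second condition holds too.
\end{proof}

The next theorem says that a nontrivial flex changes the volume of some projective
image of the polyhedron.

\begin{thm}\label{trivial}
Let $u$ be in general position and let $w$ be a flex of $u$. Suppose that for every
trivial flex $w_0$ the rational function $\xi\mapsto D(u^\xi,(w+w_0)^\xi)$ is
identically zero. Then $w$ is trivial.
\end{thm}

\begin{proof}
First we make $w$ vanish on one face $xyz$. Put $d_1=u_y-u_x$ and $d_2=u_z-u_x$,
and complete these vectors to a basis. Prescribe a bilinear form $B$ on $d_1,d_2$ by
$$
B(d_1,\cdot)=\langle w_y-w_x,\cdot\rangle,\qquad
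B(d_2,\cdot)=\langle w_z-w_x,\cdot\rangle .
$$
The flex conditions for the three edges say that $B(d_1,d_1)=B(d_2,d_2)=0$ and
$B(d_1,d_2)=-B(d_2,d_1)$. So $B$ extends to a skew-symmetric form on $\C^3$. This
means that $w$ agrees on $x,y,z$ with a trivial flex. Subtracting it, we may assume
that $w_x=w_y=w_z=0$, and it remains to prove that $w=0$.

It suffices to show that if $w$ vanishes on a face $xyz$, then it vanishes on the
adjacent face $yxz'$. By assumption,
\begin{equation}\label{fractions}
\sum_{ijk}\frac{M_{ijk}(\xi)}{\sigma_i\sigma_j\sigma_k}=0,
\end{equation}
where the sum runs over the oriented faces and
\begin{align*}
M_{ijk}(\xi)={}&\det(w_i+m_i\xi,u_j,u_k)+\det(u_i,w_j+m_j\xi,u_k)\\
&+\det(u_i,u_j,w_k+m_k\xi).
\end{align*}
The equations $\sigma_x=\sigma_y=0$ define a line $\Lambda$ with direction
$\nu=u_x\times u_y$. Every other function $\sigma_i$ is nonconstant on $\Lambda$,
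since $\langle\nu,u_i\rangle\ne0$. Multiply \eqref{fractions} by $\sigma_x\sigma_y$
and restrict to $\Lambda$. Only the two faces which contain both $x$ and $y$
survive. We have $M_{xyz}=0$, and therefore
$$
M_{yxz'}(\xi)=-\langle\nu,w_{z'}\rangle-m_{z'}\langle\nu,\xi\rangle=0
\quad\text{for all }\xi\in\Lambda.
$$
Since $\nu^2\ne0$, the function $\langle\nu,\xi\rangle$ is nonconstant on $\Lambda$.
Thus $m_{z'}=0$, that is, $w_{z'}$ is orthogonal to $u_{z'}$. By the flex conditions
for the edges $xz'$ and $yz'$, it is also orthogonal to $u_{z'}-u_x$ and
$u_{z'}-u_y$. These three vectors form a basis, so $w_{z'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Take a small ball $U\subset\C^E$ consisting of good vectors of squared lengths (see
Section \ref{orient}). By the inverse function theorem, the realizations over $U$
are given by $N(T)$ holomorphic branches $U\to L$ of the inverse of $\lambda|_L$.

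The squared lengths for which two realizations have the same volume form a
constructible set. Suppose that it is not contained in a proper algebraic subset.
Then it is dense in $U$. The product of the pairwise differences of the volumes of
the branches vanishes on $U$, so two different branches have the same volume
throughout $U$.

The image of a branch is open in $L$. Also, $V$ is not the zero polynomial, since
different faces contribute different monomials. So we can choose a point of $U$ at
which our two branches take values $p,p'$ such that $V(p)\ne0$ and no three of the
points $p_x$ are collinear. Every map close to $p$ is taken by a motion to a value
of the first branch, and similarly for $p'$. Hence the pair $(p,p')$ has the
following property:
\begin{quote}
$(*)$ if $(\tilde p,\tilde p')$ is close enough to $(p,p')$ and
$\lambda(\tilde p)=\lambda(\tilde p')$, then $V(\tilde p)=V(\tilde p')$.
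\end{quote}
This property is preserved when motions are applied to $p$ and to $p'$. By Lemma
\ref{position} we may assume that $u=(p+p')/2$ is in general position. The map
$w=(p-p')/2$ is a flex of $u$.

Let $w_0$ be a trivial flex, $t\in\C$ and $\xi\in\C^3$. By Claim \ref{projective},
$t(w+w_0)^\xi$ is a flex of $u^\xi$. For $(t,w_0,\xi)$ close to $(1,0,0)$ we may
apply $(*)$ to the maps $u^\xi\pm t(w+w_0)^\xi$. By \eqref{difference} we get
$$
t\,D\bigl(u^\xi,(w+w_0)^\xi\bigr)+t^3\,V\bigl((w+w_0)^\xi\bigr)=0.
$$
The left side is a rational function of $(t,w_0,\xi)$, so it vanishes identically,
and so does the coefficient of $t$. By Theorem \ref{trivial}, the flex $w$ is
trivial.

Now \eqref{average} shows that $(p_x-p_y)^2=(p'_x-p'_y)^2$ for all pairs of
vertices. Since $V(p)\ne0$, the points $p_x$ affinely span $\C^3$. So $p'$ is
obtained from $p$ by an orthogonal map and a translation. The determinant of this
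map is $V(p')/V(p)=1$. Thus $p$ and $p'$ are the same realization, a contradiction.
The first statement is proved.

The closure of the image of $p\mapsto(V(p),\lambda(p))$ is an irreducible subvariety
of $\C\times\C^E$. By Theorem \ref{count}, its projection to $\C^E$ is dominant and
has finite general fibres. So it is the zero set of an irreducible polynomial
$P(t,\lambda)$, which divides every polynomial vanishing on the image. For almost
all $\lambda$, the polynomial $P(\cdot,\lambda)$ has degree $\deg_tP$, its roots are
simple, and they are exactly the volumes of the realizations. Therefore
$\deg_tP=N(T)=2^{n-3}s(T)$.
\end{proof}

\section{Estimates of the number of realizations}

In this section we prove Theorem \ref{estimates}. By Theorem \ref{count}, it is a
statement about $s(T)$.

Let $n\geq5$ and let $x$ be a vertex of degree $3$. By Corollary \ref{face} we may
choose an outer face which does not contain $x$. Then all three edges at $x$ must
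be directed away from it, so
\begin{equation}\label{stack}
s(T)=s(T-x).
\end{equation}
Hence $s(T)=1$ for stacked $T$. Conversely, let $s(T)=1$. The unique $3$-orientation
has no directed cycle, since such a cycle could be reversed. So some inner vertex
has no incoming edge, and its degree is $3$. By \eqref{stack} and induction, $T$ is
stacked. This well-known argument proves the first part of the theorem.

For the second part, divide each face of the octahedron into $k^2$ congruent
triangles. The resulting triangulation $O_k$ has $n=4k^2+2$ vertices. Six of them
have degree $4$ and the others have degree $6$. Put $\alpha(x)=\frac12\deg x$. An
orientation of all edges of $O_k$ is \emph{Eulerian} if its outdegree function is
$\alpha$. The following double counting goes back to Schrijver \cite{Sc}.

\begin{lemma}\label{euler}
The graph of $O_k$ has at least $(5/2)^{n-6}\,2^{(2n-4)/125}$ Eulerian orientations.
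\end{lemma}

\begin{proof}
At each vertex split the incident edges into pairs. There are $15^{n-6}3^6$ ways to
do this. Each of them partitions the edges into closed trails; let $\kappa$ be the
number of trails. Call an orientation compatible with the pairing if each pair
consists of an incoming and an outgoing edge. A pairing is compatible with
$2^\kappa$ orientations, all of them Eulerian. An Eulerian orientation is
compatible with $6^{n-6}2^6$ pairings. So the number of Eulerian orientations is
$$
(5/2)^{n-6}(3/2)^6\,\mathbb{E}\,2^\kappa\geq(5/2)^{n-6}\,2^{\mathbb{E}\kappa},
$$
where the expectation is over a uniformly random pairing. The boundary of each of
the $2n-4$ faces is one of the trails with probability at least $5^{-3}$. Thus
$\mathbb{E}\kappa\geq(2n-4)/125$.
\end{proof}

\begin{lemma}\label{short}
Consider an orientation of $O_k$ whose outdegree function $\gamma$ satisfies
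$\sum_x|\gamma(x)-\alpha(x)|\leq12$. If there is a directed path from $x$ to $y$,
then there is one of length at most $Ck$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For a set $Z$ of vertices, let $\partial Z$ be the set of edges with exactly one end
in $Z$. If $|Z|\leq n/2$, then $|\partial Z|\geq c_1\sqrt{|Z|}$ for an absolute
constant $c_1>0$. Indeed, draw $O_k$ on the regular octahedron with side $k$, and
take the union of the dual cells of the vertices of $Z$. This set and its complement
have areas at least a constant times $|Z|$, and their common boundary has length at
most a constant times $|\partial Z|$. The surface is bi-Lipschitz equivalent, with an
absolute constant, to the round sphere of radius $k$. It remains to apply the
isoperimetric inequality on the sphere.

The number of edges leaving $Z$ minus the number entering $Z$ equals
$2\sum_{z\in Z}(\gamma(z)-\alpha(z))$. Its absolute value is at most $12$, since the
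sum of $\gamma-\alpha$ over all vertices is zero. So each of the two numbers is at
least $|\partial Z|/2-6$.

Let $l\geq1$ be the directed distance from $x$ to $y$, and put
$j=\lfloor(l-1)/2\rfloor$. Let $Z_i$ be the set of vertices reachable from $x$ in at
most $i$ steps, and $Z_i'$ the set of vertices from which $y$ is reachable in at most
$i$ steps. The sets $Z_j$ and $Z_j'$ are disjoint. Assume that $|Z_j|\leq n/2$; the
other case is symmetric. All degrees are at most $6$, so for $i<j$
$$
|Z_{i+1}|-|Z_i|\geq\max\Bigl(1,\ \frac{c_1\sqrt{|Z_i|}}{12}-1\Bigr)
\geq c_2\sqrt{|Z_i|}
$$
with an absolute constant $c_2>0$. Hence $\sqrt{|Z_i|}$ increases by at least a
positive constant at each step, and $j=O(\sqrt n)=O(k)$.
\end{proof}

Choose an outer face of $O_k$. Put $\beta(v_1)=0$, $\beta(v_2)=1$, $\beta(v_3)=2$,
and $\beta(x)=3$ for inner vertices. In an orientation of all edges with outdegree
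function $\beta$, the outer edges must be directed as $v_2\to v_1$, $v_3\to v_1$,
$v_3\to v_2$. So these orientations are in bijection with the $3$-orientations. In
particular, one of them exists.

Take any orientation with outdegree function $\gamma\ne\beta$, and keep the edges on
which it differs from a fixed orientation with outdegree function $\beta$. In the
resulting directed graph, the outdegree of $x$ minus its indegree equals
$\gamma(x)-\beta(x)$. Thus there is a directed path from a vertex with
$\gamma>\beta$ to a vertex with $\gamma<\beta$. Reversing any directed path between
these two vertices decreases $\sum_x\max(\gamma(x)-\beta(x),0)$ by one.

For an Eulerian orientation this sum is at most $6$. So at most six reversals turn
it into an orientation with outdegree function $\beta$. Each reversal changes the
outdegrees of only two vertices, by one each. Hence Lemma \ref{short} applies at
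every step, and all the paths can be taken of length at most $Ck$. The final
orientation and the list of paths determine the initial orientation, and there are
only $e^{O(k)}$ such lists. Lemma \ref{euler} now gives
$$
s(O_k)\geq\Bigl(\frac52\cdot2^{2/125}\Bigr)^{n}e^{-O(\sqrt n)}.
$$
For arbitrary large $n$, take the largest $k$ with $4k^2+2\leq n$ and insert
$O(\sqrt n)$ vertices of degree $3$. By \eqref{stack} the same estimate holds. Since
$\frac52\cdot2^{2/125}>2.527$, we obtain

\begin{thm}\label{woods}
For every sufficiently large $n$ there is a triangulation of the sphere with $n$
vertices and at least $2.527^n$ Schnyder woods.
\end{thm}

For these triangulations $N(T)\geq 2^{n-3}\cdot2.527^n$, which exceeds $5.05^n$ when
$n$ is large. Theorem \ref{estimates} is proved.

Felsner and Zickfeld \cite{FZ} constructed triangulations with $2.37^n$ Schnyder
woods, so Theorem \ref{woods} improves their bound. By Theorems \ref{count} and
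\ref{volume}, their problem of maximizing the number of Schnyder woods is equivalent
to maximizing the number of realizations of a simplicial polyhedron, and to
maximizing the degree of its minimal Sabitov polynomial.

\end{document}
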